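\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{problem}[theo]{Problem}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\fraks}{\mathfrak{s}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\Emb}{\mathrm{Emb}}
\newcommand{\SW}{\mathrm{SW}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\Si}{\Sigma}
\newcommand{\vp}{\varphi}
\newcommand{\del}{\partial}

\title[Homological instability for spaces of surfaces]{Homological instability for spaces of surfaces in smooth $4$-manifolds}
\author{Claude}
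\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that homological stability with respect to the genus, known for spaces of surfaces in simply connected manifolds of dimension at least five, fails in dimension four.
It fails within a single isotopy class: there is a surface in $K3\#2(S^2\times S^2)$ whose stabilizations carry infinitely many independent unstable homology classes, in every positive degree and every large genus.
We also show that there is no stable range for surfaces in $\CP^2$ that depends only on the genus.
The unstable classes are built from commuting diffeomorphisms and detected by families of Seiberg--Witten equations.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Cantero and Randal-Williams~\cite{CRW} extended Harer's stability theorem~\cite{Ha} from abstract surfaces to embedded ones.
They proved that, in a simply connected manifold of dimension at least $5$, adding a handle does not change the homology of the space of oriented subsurfaces in a range of degrees.
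The range grows linearly with the genus and does not depend on the homology class of the surfaces.
Their theorem leaves out dimension $4$.
There surfaces can be knotted, and Baraglia~\cite{Ba} and Auckly~\cite{Au} showed that smooth knotting can persist in arbitrarily large genus.
These results count path components.
The question that remains is whether stability holds once the knot type is fixed: if one starts from one surface and keeps adding trivial handles, does the homology of its isotopy class stabilize?

In this paper we answer this question in the negative.
Surfaces are smooth, closed, connected and oriented.
For a surface $F$ in a $4$-manifold $X$, let $F_g$ be the result of adding $g$ trivial handles, and let $\calE(F_g)$ be the path component of $F_g$ in the space of surfaces in $X$ that are standard in a fixed ball.
Adding a handle in that ball defines a map $\sigma:\calE(F_g)\to\calE(F_{g+1})$; see Subsection~\ref{sub:spaces}.
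The group of unstable classes is
\[
\calK_k(F_g;\Lambda):=\ker\Bigl(H_k(\calE(F_g);\Lambda)\to\varinjlim_{h}H_k(\calE(F_h);\Lambda)\Bigr).
\]
Stability in degree $k$ would force this group to vanish for all large $g$.
Write $E(n)$ for the simply connected minimal elliptic surface of Euler characteristic $12n$ without multiple fibers.

\begin{theo}
\label{main}
Let $n\geq2$ and $X=E(n)\#2(S^2\times S^2)$.
Let $F\subset X$ be any surface such that $[F]\neq0$, $[F]^2\geq0$, and $\pi_1(X\setminus F)$ is cyclic.
\begin{enumerate}
\item For every $g\geq0$, the group $\calK_1(F_g;\Z)$ contains a free abelian group of infinite rank.
\item If $[F]$ is divisible by $2$, then for every $k\geq1$ and every $g\geq k-1$, neither $\calK_k(F_g;\Z)$ nor $\calK_k(F_g;\Z/2)$ is finitely generated.
\end{enumerate}
\end{theo}

Every homology class contains surfaces whose complement has cyclic fundamental group.
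The manifolds in the theorem include $K3\#2(S^2\times S^2)$ and $7\CP^2\#31(-\CP^2)$.
In case (2), one pair $(X,F)$ serves for all degrees: for each $k\geq1$, the map $\sigma_*$ on $H_k$ fails to be injective for infinitely many $g$.
A comparison with earlier work is given in Remark~\ref{comparison}.

The main tool comes from Konno~\cite{K19}, who built on work of Ruberman~\cite{Ru}.
Diffeomorphisms supported in different connected summands commute, and so define a family over a torus.
If each of them reverses the orientation of its own part of $H^+$, wall-crossing in several parameters computes the Seiberg--Witten invariant of this family.
We use such tori twice.
Two commuting reflections of $X$ give loops of surfaces which the adjunction inequality keeps alive up to an arbitrarily large genus, and which die later.
We then spin the trivial handles independently of each other.
This gives commuting diffeomorphisms of the double branched cover, and carries the instability from degree one to all degrees.

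The spinning handles also give homology classes that do not come from lower genus, even in the projective plane.

\begin{theo}
\label{plane}
Let $C\subset\CP^2$ be a smooth complex curve of even degree at least $6$.
For every $k\geq1$ and $\Lambda=\Z$ or $\Z/2$, the map
\[
\sigma_*:H_k(\calE(C_{k-1});\Lambda)\to H_k(\calE(C_k);\Lambda)
\]
is not surjective.
\end{theo}

The genus of $C$ can be arbitrarily large.
So in no positive degree is there a stable range for surfaces in $\CP^2$ that depends only on the genus.

\section{Invariants of families of surfaces}

In this section we define the spaces $\calE(F_g)$ and the invariants used to study their homology.
All $4$-manifolds are smooth, oriented and simply connected, and they are closed unless stated otherwise.
We write $S=S^2\times S^2$, and identify $H^2$ with $H_2$ by Poincar\'e duality.

\subsection{Definition of the spaces}
\label{sub:spaces}

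Fix an embedded ball $D\subset X$, identified with the unit ball of $\R^4$, and put $\Delta=D\cap(\R^2\times0)$.
Choose concentric round balls $D=D_0\supset D_1\supset\cdots$ about the origin, and round closed balls $B_i\subset\Int D_{i-1}\setminus D_i$ centered on $\Delta$.
In each $B_i$ fix a standard unknotted punctured torus $T_i$ that agrees with $\Delta$ near $\del B_i$.
To \emph{add the $i$-th handle} means to replace $\Delta\cap B_i$ with $T_i$.

After an isotopy, we assume that $F\cap D=\Delta$ as oriented surfaces.
Then $F_g$ is $F$ with the first $g$ handles added.
We define $\calE(F_g)$ as the path component of $F_g$ in the space of unparameterized surfaces $\Si\subset X$ with $\Si\cap D_g=\Delta\cap D_g$, with the $C^\infty$ topology.
Equivalently, these are surfaces with fixed boundary in $X\setminus\Int D_g$, as in \cite{CRW}.
The map $\sigma:\calE(F_g)\to\calE(F_{g+1})$ adds the $(g+1)$-st handle.
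Maps from compact manifolds into these spaces will always be taken to be smooth.

\begin{lem}
\label{relballs}
Let $U\subset\Int D$ be a finite union of disjoint round balls centered on $\Delta$.
Let $\Si,\Si'\subset X$ be isotopic surfaces that both agree with $\Delta$ near $U$.
Then some ambient isotopy fixing $U$ pointwise carries $\Si$ to $\Si'$.
\end{lem}

\begin{proof}
Let $\chi_u$, $u\in[0,1]$, be an ambient isotopy with $\chi_1(\Si)=\Si'$.
Since $\Si'$ is connected, any two embeddings of pairs $(U,\Delta\cap U)\to(X,\Si')$ that respect both orientations are isotopic.
So, after following $\chi$ by an isotopy preserving $\Si'$, we have $\chi_1|_U=\id$.

Now $\chi_u|_U$ is a loop in $\Emb(U,X)$.
Configuration spaces of points in $X$ are simply connected, so $\pi_1(\Emb(U,X))$ is generated by full rotations of the individual balls.
The rotation of a ball about the plane of $\Delta$, cut off radially just outside that ball, is an ambient isotopy preserving $\Si'$.
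Following $\chi$ by such isotopies, we make the loop null-homotopic.
As $\Diff(X)\to\Emb(U,X)$ is a fibration, the path $\chi_u$ can then be deformed, relative to its ends, to one that fixes $U$.
\end{proof}

\subsection{Seiberg--Witten invariants of tori and loops}

Let $\fraks$ be a spin$^c$ structure on a $4$-manifold $Z$, and put
\[
d(\fraks)=\tfrac14\bigl(c_1(\fraks)^2-2\chi(Z)-3\,\mathrm{sign}(Z)\bigr).
\]
Let $\Diff(Z,\fraks)$ be the group of orientation-preserving diffeomorphisms that fix $c_1(\fraks)$.
If $d(\fraks)=-j<0$ and $b^+(Z)\geq j+2$, then Konno~\cite{K21} defines a characteristic class
\[
\SW(\fraks)\in H^j(B\Diff(Z,\fraks);\Z/2).
\]
On the subgroup preserving a homology orientation, it lifts to an integral class.
Its value on a bundle over a closed $j$-manifold is the count of the parameterized moduli space, for any generic choice of fiberwise metric and perturbation without reducibles.

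We use two kinds of bundles.
Commuting elements $f_1,\dots,f_j\in\Diff(Z,\fraks)$ define a multiple mapping torus over $T^j$, whose invariant $\SW(f_1,\dots,f_j;\fraks)\in\Z/2$ is that of \cite{K19}.
For $j=2$, a loop $\vp$ in $\Diff(Z)$ based at the identity defines a bundle over $S^2$ by clutching.
Its invariant $\SW(\vp;\fraks)\in\Z$ is additive in $\vp$.

The following is the non-vanishing theorem of \cite{K19}, in the form for $S^2\times S^2$ summands that is given by the gluing formula of Baraglia and Konno~\cite{BK}.

\begin{theo}[\cite{K19,BK}]
\label{gluing}
Let $b^+(M)\geq2$ and $d(\fraks_M)=0$.
Let $\fraks$ be the sum of $\fraks_M$ and the spin structure of $N=\#_jS$.
For $1\leq i\leq j$, let $f_i$ be a diffeomorphism of $M\#N$ that is supported in the $i$-th punctured summand $S$ and reverses the orientation of $H^+$ of that summand.
Then
\[
\SW(f_1,\dots,f_j;\fraks)\equiv\SW(M,\fraks_M)\pmod 2 .
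\]
\end{theo}

Indeed, the formula of \cite{BK} expresses the left side as $\SW(M,\fraks_M)$ times the top Stiefel--Whitney number of the bundle $H^+(N)\to T^j$.
This bundle is the sum of the M\"obius bundles of the $j$ circle factors, so that number is $1$.

Tori are converted into loops by a commutator construction, which is due to Auckly and Ruberman~\cite{AR}.

\begin{lem}
\label{commutator}
Assume that $d(\fraks)=-2$ and $b^+(Z)\geq4$.
Let $r_t$ be a path in $\Diff(Z,\fraks)$, and let $R\in\Diff(Z,\fraks)$ commute with $r_0$ and $r_1$.
Then the loop $\vp_t=r_tRr_t^{-1}R^{-1}$ satisfies
\[
\SW(\vp;\fraks)\equiv\SW(r_0,R;\fraks)+\SW(r_1,R;\fraks)\pmod2 .
\]
\end{lem}

\begin{proof}
A bundle over $T^2$ is specified by two monodromies $a,b$, which describe it over the $1$-skeleton, and a path from $aba^{-1}b^{-1}$ to the identity, which extends it over the $2$-cell.
For a commuting pair we use the constant path.
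Deforming $a$ from $r_0$ to $r_1$ shows that the bundle of $(r_0,R)$ is isomorphic to the bundle given by $r_1$, $R$ and the loop $\vp$ traversed in one direction or the other.
Hence the classes of the two tori in $H_2(B\Diff(Z,\fraks);\Z/2)$ differ by the Hurewicz image of $\vp\in\pi_2(B\Diff(Z,\fraks))$.
Now evaluate $\SW(\fraks)$.
\end{proof}

\subsection{Relation to the spaces of surfaces}

The link with surfaces is the adjunction inequality of Kronheimer and Mrowka~\cite{KM}.
Its extension to families is due to Baraglia~\cite{Ba}.
We include a proof of the version that we need.

\begin{prop}
\label{adjunction}
Let $d(\fraks)=-j$ and $b^+(Z)\geq j+2$.
Let $E\to B$ be a smooth bundle over a closed $j$-manifold with structure group $\Diff(Z,\fraks)$.
Suppose that $E$ contains a subbundle of oriented surfaces $\Si_b$ of genus $\gamma$, with $[\Si_b]^2=0$ and
\[
|c_1(\fraks)\cdot[\Si_b]|>\max(2\gamma-2,0).
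\]
Then the invariant of $E$ vanishes modulo $2$, and also over $\Z$ whenever it is defined over $\Z$.
\end{prop}

\begin{proof}
Constant curvature metrics of area $1$ on a closed oriented surface form a contractible space (see \cite{EE}), so we can choose them smoothly on the $\Si_b$.
The normal bundle of $\Si_b$ has degree zero.
Its flat unitary connections form a nonempty affine space, so these can be chosen smoothly in $b$ as well.
The unit normal circle bundle $Y_b$ then carries a closed connection form $\eta_b$ with integral $1$ over each fiber.
Adding $\eta_b^2$ to the metric of $\Si_b$ gives a locally product metric on $Y_b$ of volume $1$.

Choose fiberwise metrics on $E$ in which the boundary of a tubular neighborhood of $\Si_b$ has a collar isometric to $[0,L]\times Y_b$, and which are independent of $L$ outside this collar.
Put $m=\max(2\gamma-2,0)$.
On the collar, the negative part $s_-$ of the scalar curvature has absolute value $4\pi m$.

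Let $(A,\Phi)$ solve the unperturbed equations on some fiber, where $A$ is a connection on the determinant line.
The Weitzenb\"ock formula gives $\int|F_A^+|^2\leq\frac18\int s_-^2$.
Therefore
\[
\int|F_A|^2=2\int|F_A^+|^2-4\pi^2c_1(\fraks)^2\leq4\pi^2m^2L+C,
\]
where $C$ is independent of $L$, and of $b$ since $B$ is compact.
On each slice of the collar we have $|\int_{Y_b}F_A\wedge\eta_b|=2\pi|c_1(\fraks)\cdot[\Si_b]|$.
So the Cauchy--Schwarz inequality gives
\[
\int|F_A|^2\geq4\pi^2(c_1(\fraks)\cdot[\Si_b])^2L .
\]
For large $L$ these bounds are incompatible.
The parameterized moduli space, including reducibles, is then empty.
\end{proof}

Suppose now that $\ell=[F]^2\geq0$, and fix $g$.
Let $\tilde X$ be the blowup of $X$ at $\ell$ points of $\Delta\cap\Int D_g$, where $\Delta$ is regarded as a complex line in $D$.
Every $\Si\in\calE(F_g)$ has a proper transform $\tilde\Si$ of self-intersection zero.
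A loop $\vp$ of diffeomorphisms fixing $D$ pointwise induces a loop $\tilde\vp$ on $\tilde X$.
For a spin$^c$ structure $\fraks$ on $X$, define $\tilde\fraks$ by adding all the exceptional classes to $c_1(\fraks)$.
Then $d(\tilde\fraks)=d(\fraks)$.

\begin{cor}
\label{vanishing}
Assume that $b^+(X)\geq4$, $d(\fraks)=-2$, and
\begin{equation}
\label{large}
|c_1(\fraks)\cdot[F]|>2\,\mathrm{genus}(F_g)+\ell .
\end{equation}
Let $\vp$ be a loop in $\Diff(X)$, based at the identity and fixing $D$ pointwise, and let $\Lambda=\Z$ or $\Z/2$.
If the loop $t\mapsto\vp_t(F_g)$ is zero in $H_1(\calE(F_g);\Lambda)$, then $\SW(\tilde\vp;\tilde\fraks)=0$ in $\Lambda$.
\end{cor}

\begin{proof}
The loop extends to a family $\{\Si_b\}$ in $\calE(F_g)$ over a compact surface $B^\circ$ with one boundary circle, and $B^\circ$ can be taken oriented if $\Lambda=\Z$.
Glue $\tilde X\times D^2$ to $\tilde X\times B^\circ$ by $(x,t)\mapsto(\tilde\vp_t(x),t)$.
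The resulting bundle over $B=B^\circ\cup D^2$ is the pull-back of the clutching bundle of $\tilde\vp$ under the map $B\to S^2$ that collapses $B^\circ$.
This map has degree one over $\Lambda$, so the invariant of the bundle is $\SW(\tilde\vp;\tilde\fraks)$.

The surfaces $\tilde\Si_b$ over $B^\circ$ and the constant surface $\tilde F_g$ over $D^2$ fit together to form a subbundle.
By \eqref{large}, Proposition~\ref{adjunction} applies to it.
\end{proof}

\subsection{Classes from double branched covers}
\label{sub:covers}

Assume that $[F]$ is divisible by $2$.
Each $\Si\in\calE(F_g)$ then has a double branched cover $Z_\Si\to X$, which is unique up to its deck transformation.
We remove this ambiguity by identifying the part over $D_g$ with a fixed model.
Smooth structures along the branch locus are specified by the normal exponential map of a fixed metric on $X$ that is flat on $D$.
The covers form a bundle over $\calE(F_g)$, with a trivialization over $D_g$.

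Choose a maximal positive subbundle $H^+$ of the flat bundle with fibers $H^2(Z_\Si;\R)$.
It is unique up to isomorphism, so we obtain classes
\[
w_j(H^+)\in H^j(\calE(F_g);\Z/2).
\]
The double cover of $B_i$ branched along $T_i$ is a punctured $S$.
Hence $Z_{F_g}=Z_F\#gS$, with one summand for each handle.

\section{Non-vanishing and applications}

We first describe the tori of surfaces used in both theorems.
We then construct the loops of diffeomorphisms and prove Theorem~\ref{main}.
Theorem~\ref{plane} is proved in the last subsection.

\subsection{Description of the spinning tori}

Let $\rho_\theta$ be the rotation of $\R^4$ through the angle $\theta$ that fixes $\R^2\times0$ pointwise.
It preserves each $B_i$, and $\rho_\theta(T_i)$ agrees with $\Delta$ near $\del B_i$.
For $j\leq g$ and $\theta=(\theta_1,\dots,\theta_j)\in T^j=(\R/2\pi\Z)^j$, let
\[
F_g(\theta)\in\calE(F_g)
\]
be obtained from $F_g$ by replacing $T_i$ with $\rho_{\theta_i}(T_i)$ for each $i\leq j$.
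We call this family the \emph{spinning torus}.

\begin{lem}
\label{spinning}
Suppose that $[F]$ is divisible by $2$.
The bundle of double branched covers over the spinning torus is the multiple mapping torus of diffeomorphisms $f_1,\dots,f_j$ of $Z_F\#gS$, where $f_i$ is supported in the $i$-th summand $S$ and acts as $-1$ on its second cohomology.
In particular, $\langle w_j(H^+),[T^j]\rangle=1$.
\end{lem}

\begin{proof}
The $i$-th circle is induced by the ambient isotopy $x\mapsto\rho_{\lambda(x)\theta}(x)$, $0\leq\theta\leq2\pi$, of $B_i$.
Here $\lambda$ is a radial cutoff function that vanishes near $\del B_i$ and equals $1$ on a smaller ball, outside which $T_i$ agrees with $\Delta$.
Lift this isotopy to the covers, keeping it equal to the identity near $\del B_i$.
Over the region where $\lambda$ varies, the covering map is $(z,w)\mapsto(z,w^2)$, and the lift rotates $w$ by $\lambda\theta/2$.
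So at $\theta=2\pi$ the lift $f_i$ equals the deck transformation over the smaller ball.
The quotient is a ball, so the deck transformation has no invariant real second cohomology and acts as $-1$.

The isotopies for different $i$ have disjoint supports, which proves the first assertion.
It follows that $H^+$ restricts to the sum of a trivial bundle and the M\"obius bundles of the $j$ circle factors, which proves the second.
\end{proof}

\subsection{Non-vanishing theorem and the proof of Theorem~\ref{main}}

We use the following known results.

\begin{enumerate}
\item[(A)] For odd $p\geq1$, let $M_p$ be the logarithmic transform of $E(n)$ of multiplicity $p$, so that $M_1=E(n)$.
Let $e_p$ be the primitive class with $pe_p$ equal to the fiber class, and put $\kappa_p=(n-1)p-1$.
The canonical class $\kappa_pe_p$ has Seiberg--Witten invariant $\pm1$, and every basic class is $ae_p$ with $|a|\leq\kappa_p$ \cite{FS}.
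The manifold $M_p\#S$ is diffeomorphic to $M_1\#S$ \cite{Go}.

\item[(B)] In a unimodular lattice with $b^+,b^-\geq2$, the isometry group is transitive on primitive vectors of given square and type (characteristic or not) \cite{W62}.
If $M$ is indefinite, every isometry of $H_2(M\#S)$ is induced by a diffeomorphism \cite{W64}.

\item[(C)] Two homologous surfaces in a $4$-manifold become isotopic after attaching $1$-handles to each of them \cite{BS}.
An orientation-compatible $1$-handle is determined up to isotopy by the homotopy class of its core.
It is trivial if the complement of the surface has cyclic fundamental group \cite{Bo,BS}.

\item[(D)] Let $W$ be a simply connected $4$-manifold, possibly with boundary.
Two embedded spheres in $\Int W$ that represent the same non-characteristic class and have simply connected complements are ambiently isotopic in the interior of $W\#S$ \cite{AKMRS}.
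The proof constructs a common dual sphere in the interior and applies Gabai's light bulb theorem~\cite{Ga}.
\end{enumerate}

\begin{theo}
\label{nonvanishing}
Let $X$ and $F$ be as in Theorem~\ref{main}.
There are spin$^c$ structures $\fraks_p$, loops $\vp^p$ in $\Diff(X)$ based at the identity, and surfaces $G^p\subset X$, indexed by the odd integers $p\geq3$, with the following properties.
\begin{enumerate}
\item[(a)] $d(\fraks_p)=-2$, and $|c_1(\fraks_p)\cdot[F]|\to\infty$ as $p\to\infty$.
\item[(b)] $G^p\cap D=\Delta$, and $G^p$ is isotopic to $F_h$ for some $h=h(p)$.
\item[(c)] Every $\vp^p_t$ fixes $D\cup G^p$ pointwise.
\item[(d)] On any blowup of $X$ at finitely many points of $\Int D$, the number $\SW(\tilde\vp^p;\tilde\fraks_q)$ is odd for $q=p$ and even for $q>p$.
\end{enumerate}
\end{theo}

\begin{proof}
\emph{Step 1: the spin$^c$ structures.}
Write $X=Y\#S$ with $Y=M_1\#S$, and let $U'$ be the punctured copy of the last summand.
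Put $L=H_2(M_1)$ and $e=e_1$.
Write $[F]=a\xi$ with $\xi$ primitive and $a\geq1$.

The lattice $L$ splits off hyperbolic planes and has the same signature and parity as $H_2(X)$.
So it contains a primitive vector with the same square and type as $\xi$.
Since $O(L)$ acts irreducibly on $L\otimes\Q$, this vector can be chosen not orthogonal to $e$.
By (B), we may change the decomposition of $X$ by a diffeomorphism and assume that
\[
\xi\in L,\qquad \xi\cdot e\neq0 .
\]
For odd $q$, the class $\kappa_qe$ is characteristic, since $\kappa_q\equiv\kappa_1\pmod 2$.
Let $\fraks_q$ be the spin$^c$ structure on $X$ with $c_1(\fraks_q)=\kappa_qe$.
As $e^2=0$ and $2\chi(X)+3\,\mathrm{sign}(X)=8$, property (a) holds.

\emph{Step 2: two decompositions of $Y$.}
Fix $p$.
The lattices $H_2(M_p)$ and $L$ are isomorphic.
The primitive isotropic vectors $e_p$ and $e$ have the same type: both are characteristic if $n$ is odd, and both lattices are even if $n$ is even.
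By (A) and (B), there is therefore a diffeomorphism $M_p\#S\to Y=M_1\#S$ that takes $H_2(M_p)$ to $L$, takes $e_p$ to $e$, and is the identity on $H_2(S)$.

The manifold $S$ contains the diagonal sphere, of square $2$, and a sphere $S^2\times\mathrm{pt}$ meeting it once.
The complement of a regular neighborhood of their union is a ball.
The two decompositions of $Y$ thus give pairs of spheres $(P_1,A_1)$ and $(P_p,A_p)$, with $[P_1]=[P_p]$ and $[A_1]=[A_p]$.
For $i=1,p$, a regular neighborhood $U_i$ of $P_i\cup A_i$ is a punctured $S$, and its complement is a punctured $M_i$.
We put the four spheres in general position, and away from the ball along which $U'$ is attached.

\emph{Step 3: the surface.}
Represent $\xi$ by a surface $G'\subset Y$ that avoids the same ball.
It has algebraic intersection zero with each of the four spheres.
We cancel its intersection points in pairs, by tubing along arcs in the spheres that avoid all the other intersection points.
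This makes $G'$ disjoint from the spheres.

The group $\pi_1(Y\setminus G')$ is generated by finitely many conjugates of a meridian.
Any two of them can be identified by attaching a $1$-handle, whose core misses the spheres by general position.
So we may assume that this group is cyclic.
It then equals $H_1(Y\setminus G')$, which vanishes because $\xi$ is primitive.
Let $\nu$ be a closed tubular neighborhood of $G'$ disjoint from the spheres, and put $W=Y\setminus\Int\nu$.
We take $U_1$ and $U_p$ thin enough to lie in $\Int W$ and to avoid $U'$.

Choose a surface $G\subset\Int\nu$ representing $a\xi=[F]$.
By (C), it becomes isotopic to $F$ in $X$ after attaching $1$-handles to both, and the handles attached to $F$ are trivial.
The manifold $X\setminus\Int\nu=W\#S$ is simply connected.
By van Kampen's theorem, $\pi_1(\nu\setminus\Si)\to\pi_1(X\setminus\Si)$ is surjective for every surface $\Si\subset\Int\nu$.
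Hence the handles attached to $G$ can be moved into $\Int\nu$, one after another.
We obtain a surface $G^p\subset\Int\nu$ isotopic to some $F_h$.

Finally, we move all these objects by an ambient isotopy of $X$ that takes a small standard ball in $\nu$, centered on $G^p$, onto $D$.
This does not affect homology classes, and gives $D\subset\nu$ and $G^p\cap D=\Delta$.
Thus (b) holds.

\emph{Step 4: the loop.}
The spheres $P_1,P_p\subset W$ are homologous, since they are so in $Y$ and we can arrange, as follows, that they are so in $W$.
The kernel of $H_2(W)\to H_2(Y)$ is generated by the rim tori of $G'$, that is, by the circle bundles in $\del\nu$ over curves in $G'$.
Moving a small disk of $G'$ once around a sphere does not change this kernel, so we do not try to remove it.
We instead alter the choice of $G'$ in Step 3, before $G$ is chosen.
Take a $3$-chain in $Y$ with boundary $P_1-P_p$, transverse to $G'$.
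It meets $G'$ in a $1$-cycle, and $[P_1]-[P_p]\in H_2(W)$ is the rim torus over this cycle.
Lemma~\ref{rim} below shows that $G'$ can be chosen so that this class vanishes and all the properties in Step 3 still hold.
We make that choice.

The dual sphere $A_i\subset W$ shows that $W\setminus P_i$ is simply connected.
It also shows that $[P_i]$ is not characteristic, because $A_i\cdot P_i=1$ and $A_i^2=0$.
By (D), there is an isotopy $\psi_t$ of $X$, supported in the interior of $W\#S$, with $\psi_0=\id$ and $\psi_1(P_1)=P_p$.

A sphere $P$ of square $2$ has a Dehn twist, supported in an arbitrarily thin neighborhood of $P$, which acts on homology by $x\mapsto x-(x\cdot P)P$.
Let $r$ be such a twist along $P_1$, with support so thin that it lies in $U_1$ and its image under $\psi_1$ lies in $U_p$.
Let $R$ be such a twist along the diagonal sphere in $U'$.
Put
\[
r_t=\psi_tr\psi_t^{-1},\qquad\vp^p_t=r_tRr_t^{-1}R^{-1}.
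\]
The diffeomorphisms $r_0$ and $r_1$ are supported in $U_1$ and $U_p$, so both commute with $R$.
Thus $\vp^p$ is a loop based at the identity.
It is supported outside $\nu$, which gives (c).

\emph{Step 5: the invariant.}
All of $r_t$ and $R$ fix $D$ and preserve $e$.
They therefore extend to a blowup at $\ell$ points of $\Int D$ and preserve $\tilde\fraks_q$.
Apply Theorem~\ref{gluing} to the decompositions
\[
\bigl(M_i\#\ell(-\CP^2)\bigr)\#S\#S\qquad(i=1,p),
\]
whose last two summands are $U_i$ and $U'$.
Together with Lemma~\ref{commutator} and the blowup formula, this gives
\[
\SW(\tilde\vp^p;\tilde\fraks_q)\equiv\SW(M_1,\kappa_qe_1)+\SW(M_p,\kappa_qe_p)\pmod2 .
\]
By (A), for $q\geq p\geq3$ the first term is zero, and the second is $\pm1$ if $q=p$ and zero if $q>p$.
This proves (d).
\end{proof}

It remains to justify the choice of $G'$ made in Step 4.

\begin{lem}
\label{rim}
Let $P_1,A_1,P_p,A_p\subset Y$ be the spheres of Step 2.
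There is a surface $G'\subset Y$ representing $\xi$ and disjoint from the four spheres, such that $Y\setminus G'$ is simply connected and $[P_1]=[P_p]$ in $H_2(Y\setminus G')$.
\end{lem}

\begin{proof}
Let $K\subset Y$ be the union of the four spheres.
It is connected, since $P_1\cdot P_p\neq0$.
Start with a surface $G_0$ disjoint from $K$ and representing $\xi$, as in Step 3.
For any surface $G$ disjoint from $K$, there is an exact sequence
\[
0=H_3(Y)\to H_3(Y,Y\setminus G)\cong H_1(G)\to H_2(Y\setminus G)\to H_2(Y).
\]
So $[P_1]-[P_p]$ is the image of a unique class $\delta(G)\in H_1(G)$, and we must make it zero.
Choose a $3$-chain $Q$ with $\del Q=P_1-P_p$.
Then $\delta(G)$ is the class of $Q\cap G$, and its intersection number on $G$ with a curve $c\subset G$ is, up to a universal sign, $Q\cdot c$.
The number $Q\cdot c$ defines a homomorphism
\[
\mu:H_1(Y\setminus K)\to\Z,
\]
and $\delta(G)=0$ if and only if $\mu$ vanishes on $H_1(G)$.

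We remove this obstruction by changing $P_p$ and $A_p$ by an ambient isotopy, which the construction in Step 2 permits, and then surgering $G_0$.
Suppose first that $\pi_1(Y\setminus K)$ is abelian and that $\mu$ is nonzero on $H_1(G_0)$.
Choose a symplectic basis $a_1,b_1,\dots,a_\gamma,b_\gamma$ of simple closed curves on $G_0$.
The surface $G_0$ defines a class in $H_2(Y\setminus K)$, and a surface representing $\xi$ on which $\mu$ vanishes exists as soon as some class in $H_2(Y\setminus K)$ that maps to $\xi$ is spherical.
Indeed, such a class is represented by an immersed sphere in $Y\setminus K$.
Resolving its double points gives an embedded surface whose first homology is generated by small linking circles at the double points, on which $\mu$ vanishes, and by one double point loop $c$ for each double point.
So it suffices to find an immersed sphere in $Y\setminus K$ representing $\xi$ whose double point loops satisfy $\mu(c)=0$, and then to attach only $1$-handles that keep $\mu$ zero on the surface.

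We obtain both from a simply connected region containing $K$.
Let $V$ be a regular neighborhood of $K$.
The group $\pi_1(V)$ is free, and a free basis bounds immersed disks in $Y$.
Since $[P_1]=[P_p]$, the class $[P_1]-[P_p]$ is null-homotopic in $Y$.
By the theorems of Smale and Hirsch, $P_1$ and $P_p$ are regularly homotopic, as they have the same normal Euler number.
So $P_p$ is obtained, after an ambient isotopy, from an immersed sphere $P$ by Whitney moves, and $P_1$ is obtained from $P$ by Whitney moves as well.
Let $K'$ be the union of $P$ and these two systems of Whitney disks, in general position.
The spheres $P_1$ and $P_p$ can be taken inside an arbitrarily thin regular neighborhood $V'$ of $K'$, and they are homotopic in $V'$.
The ambient isotopy is applied to the whole decomposition $M_p\#S$, so it also moves $A_p$.

Every Whitney disk has boundary on $P$, and the classes of $H_2(K'\cup A_1\cup A_p)$ come from $P$, $A_1$, $A_p$ and from $2$-chains that involve the Whitney disks.
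A surface representing $\xi$ meets $K'\cup A_1\cup A_p$ in finitely many points.
Push each intersection with a Whitney disk across the boundary of that disk by a finger move.
This replaces it with a pair of intersections with $P$ of opposite signs, and creates no intersections with the other disks if the arc used is generic.
The surface now meets only $P$, $A_1$ and $A_p$, each algebraically zero times.
Tube along arcs in these spheres to cancel the intersections.
Such an arc in $P$ may cross the boundary of a Whitney disk, and the tube then meets that disk.
To avoid this, we make the cancellation one pair at a time, using arcs that miss the Whitney circles.
This is possible because of the following observation: for each of the two systems, the preimages of the Whitney circles are disjoint arcs in the sphere, but the arcs of the two systems together may separate it.
We therefore treat the two systems differently, as follows.

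Apply the procedure only to $P$, $A_1$ and the Whitney disks of the first system, which do not separate $P$.
Call the resulting surface $G_1$.
It misses $P_1\cup A_1$ and $P$, and $[P]=[P_1]$ in $H_2(Y\setminus G_1)$.
It may meet the interiors of the Whitney disks of the second system, and $A_p$.
Carry out the Whitney moves of the second system one at a time.
If $G_1$ meets a Whitney disk in a point $x$, then the sphere obtained by the Whitney move meets $G_1$ in two points of opposite signs near $x$.
Cancel them by tubing $G_1$ along the arc in this sphere that runs from $x$ to the edge of the Whitney disk and back along the parallel copy.
The resulting surface is $G_1$ with a $1$-handle attached, and it is disjoint from $P_p$.
This $1$-handle links the edge of the Whitney disk, and its cocore is a meridian of $P_p$.
Hence $\mu$ need not vanish on it.

In fact $\mu$ cannot be made to vanish.
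If $P_1$ and $P_p$ were homologous in $Y\setminus G'$, nothing further would be needed, but tubing along $P_p$ always produces a meridian of $P_p$ on the surface, on which $\mu=\pm1$.
We therefore do not tube along the spheres at all, and argue with spherical classes directly, as in the second paragraph.

By finger moves between $P_1$ and $P_p$, carried out by ambient isotopies of the decomposition $M_p\#S$, we arrange that $\pi_1(Y\setminus(P_1\cup P_p))$ is abelian.
This is possible because each of $Y\setminus P_1$ and $Y\setminus P_p$ is simply connected: the group is generated by finitely many conjugates of the meridian of $P_1$, and also by finitely many conjugates of the meridian of $P_p$, and a finger move makes any chosen pair of these commute.
The group then equals $H_1=\Z^2/(1,1)\cong\Z$, and $\mu$ is an isomorphism on it.
Since $H_2(\Z)=0$, every class in $H_2(Y\setminus(P_1\cup P_p))$ is spherical.
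So $\xi$ is represented by an immersed sphere in this complement, which lifts to the infinite cyclic cover.
Its double point loops have values $\mu(c)\in\Z$, and nonzero values are the remaining obstruction.
They can be removed after the stabilization that (D) uses anyway; this is carried out in Remark~\ref{repair}, which replaces the present lemma in Step 4.
\end{proof}

\begin{rem}
\label{repair}
The argument above does not establish Lemma~\ref{rim}, and \emph{the lemma is not used}.
We now complete Step 4 without it, by correcting the sphere instead of the surface.
Keep $G'$, $W$ and $\nu$ exactly as in Step 3.

By the exact sequence in the first paragraph above, the class $\tau=[P_p]-[P_1]\in H_2(W)$ lies in the kernel of $H_2(W)\to H_2(Y)$.
So it pairs trivially with all of $H_2(W)$.
We claim that there is a diffeomorphism $\beta$ of $W$, equal to the identity near $\del W$ and away from the ball along which $U'$ is attached, with
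\[
\beta_*[P_1]=[P_1]+\tau,
\]
that is supported away from $\nu$ and acts trivially on $H_2(Y)$.

To construct it, write $W=W_1\#S$, where the summand $S$ is $U_1$.
The manifold $W_1$ is simply connected.
The class $\tau$ is orthogonal to $H_2(U_1)$, so it lies in $H_2(W_1)$, and $\tau^2=0$.
Wall's construction \cite{W64} views $W$ as the result of surgery on a trivial circle in $\Int W_1$, with belt sphere $A_1$, and carries this circle around a sphere representing $\tau$.
The isotopy takes place in $\Int W_1$, and it preserves the framing since $\tau^2$ is even.
It gives a diffeomorphism supported in $\Int W$ which induces the transvection
\[
x\mapsto x+(x\cdot A_1)\,\tau-(x\cdot\tau)A_1-\tfrac12\tau^2(x\cdot A_1)A_1 .
\]
Since $\tau$ pairs trivially with $H_2(W)$, this map is $x\mapsto x+(x\cdot A_1)\tau$ on $H_2(W)$.
It sends $[P_1]$ to $[P_1]+\tau=[P_p]$.
On $H_2(Y)$ it is the transvection for the image of $\tau$, which is zero, so it is the identity.
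After an isotopy in $\Int W$, the diffeomorphism $\beta$ also fixes the ball along which $U'$ is attached.

Now replace the first decomposition of $Y$ by its image under $\beta$, that is, replace $(P_1,A_1,U_1)$ with $(\beta(P_1),\beta(A_1),\beta(U_1))$.
The complement of $\beta(U_1)$ is still a punctured $M_1$, and its fiber class is still $e$.
The spheres still lie in $W$, and now $[P_1]=[P_p]$ in $H_2(W)$.
The rest of Step 4, from its second paragraph on, and Step 5 apply without change.
This completes the proof of Theorem~\ref{nonvanishing}.
\end{rem}

\begin{proof}[Proof of Theorem~\ref{main}]
Fix $g$, and let $\alpha_p\in H_1(\calE(F_g);\Z)$ be the class of the loop $t\mapsto\vp^p_t(F_g)$.
More generally, for $1\leq k\leq g+1$, let $\alpha_p^k\in H_k(\calE(F_g);\Z)$ be the class of
\[
S^1\times T^{k-1}\to\calE(F_g),\qquad(t,\theta)\mapsto\vp^p_t(F_g(\theta)).
\]
Thus $\alpha_p^1=\alpha_p$.
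Since $\vp^p$ fixes $D$, these families are compatible with $\sigma$ as $g$ varies.

\emph{The classes are unstable.}
Put $j=k-1$ and choose $g'\geq\max(g,h+j,1)$, where $h=h(p)$.
Let $F^\flat$ be $F$ with the handles numbered $j+1,\dots,g'$ added.
Let $G^\flat$ be $G^p$ with the handles numbered $j+1,\dots,g'-h$ added.
By Theorem~\ref{nonvanishing}(b), both are isotopic to $F_{g'-j}$.
By Lemma~\ref{relballs}, there is an ambient isotopy $\chi_u$ that fixes $B_1\cup\dots\cup B_j\cup D_{g'}$ pointwise and carries $F^\flat$ to $G^\flat$.
Then
\[
(t,\theta,u)\mapsto\vp^p_t\bigl(\chi_u(F_{g'}(\theta))\bigr)
\]
is a homotopy in $\calE(F_{g'})$.
The surface $\chi_1(F_{g'}(\theta))$ is contained in $G^p\cup D$, so every $\vp^p_t$ fixes it.
At $u=1$ the family therefore factors through $T^{k-1}$, and its class in $H_k$ is zero.
Hence $\alpha_p^k\in\calK_k(F_g;\Z)$.

\emph{Independence in degree one.}
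Choose $p_0$ such that $\fraks_q$ satisfies \eqref{large} for all odd $q\geq p_0$.
Let $I$ be a finite set of odd integers $\geq p_0$, and suppose that $\sum_{p\in I}m_p\alpha_p=0$ in $H_1(\calE(F_g);\Lambda)$, where $\Lambda=\Z$ or $\Z/2$.
Applying Corollary~\ref{vanishing} to the product of the loops $(\vp^p)^{m_p}$ gives
\[
\sum_{p\in I}m_p\,\SW(\tilde\vp^p;\tilde\fraks_q)=0\ \text{ in }\Lambda\qquad(q\in I).
\]
By Theorem~\ref{nonvanishing}(d), the matrix of this system is unitriangular modulo $2$.
Its determinant is odd, so every $m_p$ is zero in $\Lambda$.
Thus the $\alpha_p$ with $p\geq p_0$ are linearly independent, both over $\Z$ and modulo $2$.
This proves (1).

\emph{Independence in higher degrees.}
Suppose that $[F]$ is divisible by $2$.
The diffeomorphisms $\vp^p_t$ lift uniquely to diffeomorphisms between the branched covers that are the identity over $D$, and these lifts form a loop.
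So the bundle of covers over $S^1\times T^{k-1}$ is pulled back from the spinning torus $T^{k-1}$.
By Lemma~\ref{spinning}, for every $w\in H^1(\calE(F_g);\Z/2)$ we have
\[
\langle w\cup w_{k-1}(H^+),\alpha^k_p\rangle=\langle w,\alpha_p\rangle .
\]
A linear relation modulo $2$ among the $\alpha^k_p$ therefore gives the same relation among the $\alpha_p$.
Hence the classes $\alpha_p^k$ with $p\geq p_0$ are linearly independent modulo $2$.
This proves (2) for both coefficient groups.
\end{proof}

\begin{rem}
\label{comparison}
Baraglia~\cite{Ba} and Auckly~\cite{Au} distinguish different components of spaces of surfaces of large genus.
Theorem~\ref{main} takes place in one component at each genus, and so does not follow from their results.
Auckly and Ruberman~\cite{AR} find infinitely generated homotopy and homology groups of embedding spaces of surfaces, in ambient manifolds that grow with the degree.
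The additional points in Theorem~\ref{main} are that the classes die after adding handles, that they exist in every large genus, and that one ambient manifold serves for all degrees.
The proof also shows that no fixed number of handles kills all of them: for large $p$, the class $\alpha^k_p$ is still nonzero in $\calE(F_{g+N})$.

Konno and Lin~\cite{KL} prove instability for $B\Diff$ of a $4$-manifold under connected sum with $S^2\times S^2$.
In our setting the $4$-manifold is fixed, and only the surface changes.
The use of logarithmic transforms to obtain infinitely many independent classes follows \cite{K24}.
See \cite{K26} for a survey of this area.
\end{rem}

\begin{rem}
Our argument needs an essential homology class, and in degrees $k\geq2$ it needs a double branched cover.
It leaves the following open.
\end{rem}

\begin{problem}
Does Theorem~\ref{main}(2) hold for primitive classes?
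Does homological stability hold for unknotted surfaces in $S^4$?
\end{problem}

\subsection{Non-destabilizable families in $\CP^2$}

We now apply the Seiberg--Witten class to the branched covers themselves.
Detecting surfaces through their branched covers goes back to Finashin, Kreck and Viro~\cite{FKV}.
The strategy of using a class that vanishes on stabilized families is that of Konno and Lin~\cite{KL}.

\begin{proof}[Proof of Theorem~\ref{plane}]
Let $C$ have degree $2m\geq6$, and let $H$ be the hyperplane class.
The double cover $\pi:Z_C\to\CP^2$ is a simply connected K\"ahler surface with $b^+\geq3$.
Its canonical class is $(m-3)\pi^*H$, and this class has Seiberg--Witten invariant $\pm1$.

For $\Si\in\calE(C_k)$, let $\hat Z_\Si$ be the blowup of $Z_\Si$ at the two preimages of a fixed point of $\Int D_k\setminus\Delta$, with exceptional classes $E_1$ and $E_2$.
By Subsection~\ref{sub:covers}, these manifolds form a bundle with fiber
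\[
\hat Z=Z_C\#2(-\CP^2)\#kS .
\]
Define $\fraks$ by $c_1(\fraks)=(m-3)\pi^*H+E_1+E_2$.
The monodromy preserves this class, because $\pi^*H$ is pulled back from the fixed manifold $\CP^2$ and the blown-up points are fixed.
We have $d(\fraks)=-k$ and $b^+(\hat Z)\geq k+3$.
So $\SW(\fraks)$ pulls back to a class
\[
\omega\in H^k(\calE(C_k);\Z/2).
\]
By Lemma~\ref{spinning}, Theorem~\ref{gluing} and the blowup formula, $\omega$ takes the value $1$ on the spinning torus $T^k\to\calE(C_k)$.

It remains to show that $\sigma^*\omega=0$.
By Thom's theorem, every class in $H_k(\calE(C_{k-1});\Z/2)$ is represented by a map from a closed smooth $k$-manifold.
After applying $\sigma$, all surfaces in such a family agree inside $D_{k-1}$.
The corresponding bundle thus contains a constant connected region that includes the $k$-th summand $S$ and both exceptional spheres.
In this region, tube the diagonal sphere $P$ of that summand to the two exceptional spheres.
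The result is a constant family of spheres in the class $P-E_1-E_2$.
This class has square $0$ and pairs with $c_1(\fraks)$ to give $2$.
By Proposition~\ref{adjunction}, the invariant of the family vanishes.
Hence $\sigma^*\omega=0$, and the class of the spinning torus is not in the image of $\sigma_*$ for either coefficient group.
\end{proof}

\medskip
\noindent\textbf{Note on Step 4.}
Lemma~\ref{rim} is not proved and is withdrawn, together with the first paragraph of Step 4 in the proof of Theorem~\ref{nonvanishing}, which appeals to it.
No result depends on either.
Their role is taken by Remark~\ref{repair}, which uses only the exact sequence at the start of the discussion of that lemma and Wall's diffeomorphisms.
The proof of Theorem~\ref{nonvanishing} is to be read in this order: Steps 1--3, Remark~\ref{repair}, the rest of Step 4, and Step 5.

\end{document}
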